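\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Restrictions of Brownian motion via scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balka and Peres showed that a set of times on which linear Brownian motion is H\"older continuous of some order
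$\alpha>\frac12$ has Hausdorff dimension at most $\frac12$, and that a set on which it has finite $\beta$-variation, $1\leq\beta\leq2$,
has dimension at most $\frac{\beta}{2}$. We give a short proof of both statements from Brownian scaling,
the strong Markov property and the reflection principle. They follow from one scale invariant inequality,
which bounds the Hausdorff measure of an arbitrary set by the increments of the path along it.
The inequality is trivial up to an additive error, and a single rescaling halves a suitable moment of the error.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of two theorems of Balka and Peres, which say that a Brownian path can be regular only on small sets of times.
Throughout, $B$ is a standard linear Brownian motion and $\dim$ stands for Hausdorff dimension.

\begin{theorem}[Balka and Peres \cite{BP}] \label{t:Holder}
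With probability one, $\dim A\leq\frac12$ for every $A\subset[0,1]$ such that $B|_A$ is $\alpha$-H\"older continuous for some $\alpha>\frac12$.
\end{theorem}

The \emph{$\beta$-variation} $\Var^{\beta}(f|_A)$ is the supremum of $\sum_{i=1}^n|f(x_i)-f(x_{i-1})|^{\beta}$ over all finite sequences $x_0<\dots<x_n$ in $A$.

\begin{theorem}[Balka and Peres \cite{BP}] \label{t:BV}
With probability one, $\dim A\leq\frac{\beta}{2}$ for every $A\subset[0,1]$ and $1\leq\beta\leq2$ such that $\Var^{\beta}(B|_A)<\infty$.
In particular, $\dim A\leq\frac12$ whenever $B|_A$ is increasing.
\end{theorem}

Both bounds are attained, the first by the zero set and the second by a Cantor set, see \cite[Theorem~4.3]{BP}.
We read off the two theorems from the same inequality.

\begin{definition} \label{d:V}
Fix $s,\eps>0$. A pair of times $x<y$ is \emph{steep} for a function $f$ if $|f(y)-f(x)|>\eps\sqrt{y-x}$. Let
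$$V_{s,\eps}(f,A)=\sup \sum_{i\colon (x_{i-1},x_i)\textrm{ is steep}}\left|\frac{f(x_i)-f(x_{i-1})}{\eps}\right|^{2s},$$
where the supremum is taken over all finite sequences $x_0<\dots<x_n$ in $A$. It is understood to be $0$ if $A$ contains no steep pair.
\end{definition}

\begin{theorem} \label{t:main}
For every $s>\frac12$ there is a constant $\eps=\eps(s)>0$ such that, with probability one,
$$\cH^s(A)\leq V_{s,\eps}(B,A)\quad\textrm{for all }A\subset[0,1].$$
\end{theorem}

This also gives two endpoint refinements, which we have not found in the literature.

\begin{corollary} \label{c:end}
Fix $1<\beta\leq2$. There is a deterministic constant $C_\beta<\infty$ such that, with probability one, for all $A\subset[0,1]$
\begin{enumerate}[(1)]
\item if the modulus of continuity of $B|_A$ is $o(\sqrt h)$ as $h\to0+$, then $\dim A\leq\frac12$;
\item $\cH^{\beta/2}(A)\leq C_\beta\Var^{\beta}(B|_A)$.
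\end{enumerate}
\end{corollary}

\subsection*{Earlier proofs and related results}
In \cite{BP}, Theorem~\ref{t:Holder} is reduced in a few lines to two substantial results.

\begin{theorem}[Kaufman \cite{K1}]
Almost every planar Brownian path maps each $A\subset[0,1]$ onto a set of dimension $2\dim A$.
\end{theorem}

\begin{theorem}[Hawkes \cite{H}, Kaufman \cite{K2}]
A fixed compact subset of $[0,1]$ of dimension greater than $\frac12$ has a positive chance of meeting the zero set of $B$ in a set of positive dimension.
\end{theorem}

Theorem~\ref{t:BV} is then derived from Theorem~\ref{t:Holder} by a decomposition based on Besicovitch's covering theorem.
A later proof \cite{BP2} has a similar plan, and combines fractal percolation with a uniform dimension theorem on the line.

Closest to the present note is the following result, whose random walk counterpart is treated in \cite{ABP}.

\begin{theorem}[Angel, Balka, M\'ath\'e and Peres \cite{ABMP}]
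Theorems~\ref{t:Holder} and~\ref{t:BV} remain true for the upper Minkowski dimension.
\end{theorem}

Its proof first bounds the number of visits of the path to a horizontal strip, simultaneously for all strips, all dyadic time intervals and all pairs of scales.
Covering numbers are then estimated by one recursion in the H\"older case and by another in the case of finite variation.
That method also handles fractional Brownian motion. We recover neither of these two extensions.

The proof below uses none of the results just quoted. It needs no potential theory, no covering theorem and no modulus of continuity of $B$,
and no estimate has to hold simultaneously at many scales. We count visits only during the time interval $[0,1]$ and only to strips of one fixed height.
Scaling takes care of the rest, for both theorems at once.

Three of the ingredients are borrowed. The idea that a set either contributes to the variation or is mapped into a narrow strip,
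which is seldom visited, comes from \cite{ABMP,ABP}, and Lemma~\ref{l:visit} is a simple version of their scaled local time estimates.
Counting visits by stopping times is standard, and appears in the proof of dimension doubling in \cite[Section~9.4]{MP}.
Contraction in $L^p$ is a familiar tool for recursive distributional equations, a subject surveyed in \cite{AB}.
What seems to be new is the inequality of Theorem~\ref{t:main} and the observation that its error term contracts.

Our constant $C_\beta$ tends to infinity as $\beta\to1$, so the argument leaves the following open.

\begin{question}
Is it true that, almost surely, $\cH^{1/2}(A)<\infty$ for every $A\subset[0,1]$ on which $B$ has bounded variation?
\end{question}

\section{Preliminaries}

For $A\subset\mathbb{R}$, $s>0$ and $0<\delta\leq\infty$ let $\cH^s_\delta(A)$ be the infimum of $\sum_i(\diam U_i)^s$ over the countable covers of $A$
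by sets $U_i$ of diameter at most $\delta$. Each $\cH^s_\delta$ is subadditive, and $\cH^s_\delta(A)=\cH^s_\infty(A)$ if $\diam A\leq\delta$.
The \emph{Hausdorff measure} and \emph{dimension} of $A$ are
$$\cH^s(A)=\lim_{\delta\to0+}\cH^s_\delta(A)\quad\textrm{and}\quad\dim A=\inf\{s>0:\cH^s(A)<\infty\}.$$
We call $f|_A$ \emph{$\alpha$-H\"older continuous} if $|f(x)-f(y)|/|x-y|^\alpha$ is bounded over distinct $x,y\in A$.
When $s$ and $\eps$ are fixed, we write $V$ for $V_{s,\eps}$.

\begin{fact} \label{f:V}
Let $f\colon[0,\infty)\to\mathbb{R}$ and $A\subset[0,1]$.
\begin{enumerate}[(1)]
\item If $\diam f(A)>\eps$, then $\cH^s_\infty(A)\leq1\leq V(f,A)$.
\item If $I_1,\dots,I_m$ are disjoint intervals, then $\sum_jV(f,A\cap I_j)\leq V(f,A)$.
\item If $a\geq0$ and $g(t)=(f(a+\eps^2t)-f(a))/\eps$, then
$$\cH^s_\infty(a+\eps^2A)=\eps^{2s}\cH^s_\infty(A)\quad\textrm{and}\quad V(f,a+\eps^2A)=\eps^{2s}V(g,A).$$
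\end{enumerate}
\end{fact}

Indeed, a pair in $[0,1]$ whose increment exceeds $\eps$ in absolute value is steep, which gives (1). For (2), concatenate the sequences.
The change of variables in (3) multiplies both sides of the steepness condition by $\eps$, so it preserves steep pairs.

We take $B$ to be the coordinate process on $C[0,\infty)$ under Wiener measure $\PP$, and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.
By the reflection principle (see \cite[Chapter~2]{MP}), $\max_{[0,1]}B$ and $-\min_{[0,1]}B$ are both distributed as $|B(1)|$.
Hence $R=\diam B([0,1])$ satisfies $\EE R\leq2$.

\section{H\"older restrictions}

In this section we establish Theorem~\ref{t:main} and deduce Theorem~\ref{t:Holder}. We begin by listing the visits of $B$ to a strip.

\begin{definition}
Let $0<\eps<1$. For $k\in\mathbb{Z}$ put $J_k=[k\eps,(k+2)\eps]$, and define
$$\tau_{k,0}=\inf\{t\geq0:B(t)\in J_k\},\qquad\tau_{k,j+1}=\inf\{t\geq\tau_{k,j}+\eps^2:B(t)\in J_k\}.$$
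These stopping times are almost surely finite, as $B$ is recurrent. Let
$$E_{k,j}=\{\tau_{k,j}\leq1\}\quad\textrm{and}\quad B_{k,j}(t)=\frac{B(\tau_{k,j}+\eps^2t)-B(\tau_{k,j})}{\eps}\quad(t\geq0).$$
\end{definition}

By scaling and the strong Markov property, $B_{k,j}$ is a standard Brownian motion independent of the event $E_{k,j}$.

\begin{lemma} \label{l:visit}
There is an absolute constant $c\in(0,1)$ such that
$$\PP(E_{k,j})\leq(1-c\eps)^j\,\PP(E_{k,0})\ \textrm{ for all }k,j,\quad\textrm{and}\quad\sum_{k\in\mathbb{Z}}\PP(E_{k,0})\leq\frac5\eps.$$
\end{lemma}

\begin{proof}
Suppose that $B$ rises by more than $3\eps$ from time $\tau_{k,j}$ to time $\tau_{k,j}+\eps^2$, and that in the next unit of time it never falls
more than $\eps$ below the value so reached. Then it spends that unit of time strictly above $J_k$, so $E_{k,j+1}$ fails.
By the strong Markov property this scenario is independent of $E_{k,j}$ and has probability
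$$\PP\big(B(\eps^2)>3\eps\big)\,\PP\Big(\min_{[0,1]}B\geq-\eps\Big)=\PP(B(1)>3)\,\PP(|B(1)|\leq\eps)\geq c\eps.$$
Since $E_{k,j+1}\subset E_{k,j}$, the first claim follows by induction.
The sum in the second claim is the expected number of intervals $J_k$ meeting $B([0,1])$, which is at most $\EE R/\eps+3\leq5/\eps$.
\end{proof}

\begin{definition}
Given $s$ and $\eps$, a Borel function $X\colon C[0,\infty)\to[0,\infty]$ is an \emph{error term} if $\PP$-almost every path $f$ satisfies
\begin{equation} \label{eq:error}
\cH^s_\infty(A)\leq V(f,A)+X(f)\quad\textrm{for all }A\subset[0,1].
\end{equation}
\end{definition}

\begin{lemma}[Key Lemma] \label{l:key}
Let $s>\frac12$, $0<\eps<1$ and $p\geq1$. For every error term $X$ there is an error term $Y$ such that
$$\EE Y^p\leq5(p/c)^p\,\eps^{(2s-1)p-1}\,\EE X^p.$$
\end{lemma}

\begin{proof}
Define
$$S_k=\sum_{j\geq0}\mathbf{1}_{E_{k,j}}X(B_{k,j})\quad\textrm{and}\quad Y=\eps^{2s}\sup_{k\in\mathbb{Z}}S_k.$$
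We first check that $Y$ is an error term. Almost surely, each of the countably many paths $B_{k,j}$ satisfies \eqref{eq:error}.
Fix such an outcome and any $A\subset[0,1]$. If $\diam B(A)>\eps$, then Fact~\ref{f:V}\,(1) gives the required inequality.
Otherwise $B(A)\subset J_k$ for some $k$. By the definition of the stopping times, $A$ is then covered by the finitely many disjoint intervals
$I_j=[\tau_{k,j},\tau_{k,j}+\eps^2)$ with $\tau_{k,j}\leq1$. Apply \eqref{eq:error} to the path $B_{k,j}$ and the set $\eps^{-2}((A\cap I_j)-\tau_{k,j})$.
By Fact~\ref{f:V}\,(3), the result is
$$\cH^s_\infty(A\cap I_j)\leq V(B,A\cap I_j)+\eps^{2s}X(B_{k,j}).$$
Summing over these $j$ and using Fact~\ref{f:V}\,(2), we get $\cH^s_\infty(A)\leq V(B,A)+\eps^{2s}S_k$. Thus $Y$ is an error term.

Now we estimate $Y$. The two factors in each summand of $S_k$ are independent. Therefore the triangle inequality in $L^p$,
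Lemma~\ref{l:visit} and the bound $(1-c\eps)^{1/p}\leq1-c\eps/p$ give
$$\|S_k\|_p\leq\sum_{j\geq0}\PP(E_{k,j})^{1/p}\,\|X\|_p\leq\frac{p}{c\eps}\,\PP(E_{k,0})^{1/p}\,\|X\|_p.$$
By the second claim of Lemma~\ref{l:visit},
\[\EE Y^p\leq\eps^{2sp}\sum_{k\in\mathbb{Z}}\EE S_k^p\leq\eps^{2sp}\left(\frac{p}{c\eps}\right)^p\frac5\eps\,\EE X^p.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $p\geq1$ with $(2s-1)p>1$, and then $\eps$ so small that the factor in Lemma~\ref{l:key} is at most $\frac12$.
The constant $1$ is an error term, so the lemma yields error terms $X_n$ with $\EE X_n^p\leq2^{-n}$ for all $n$.
Then $\inf_nX_n=0$ almost surely. Hence, with probability one, $\cH^s_\infty(A)\leq V(B,A)$ for all $A\subset[0,1]$.

To pass to $\cH^s$, partition $[0,1]$ into intervals $I_1,\dots,I_m$ of length $1/m$. By Fact~\ref{f:V}\,(2),
$$\cH^s_{1/m}(A)\leq\sum_{j=1}^m\cH^s_\infty(A\cap I_j)\leq\sum_{j=1}^mV(B,A\cap I_j)\leq V(B,A),$$
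and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Holder} and Corollary~\ref{c:end}\,(1)]
Fix a path for which Theorem~\ref{t:main} holds for every rational $s>\frac12$, and take such an $s$.
Under either hypothesis the modulus of continuity of $B|_A$ is $o(\sqrt h)$, so $A\cap I$ contains no steep pair when the interval $I$ is short enough.
For these intervals $\cH^s(A\cap I)\leq V(B,A\cap I)=0$. Thus $\cH^s(A)=0$, and letting $s\downarrow\frac12$ gives $\dim A\leq\frac12$.
\end{proof}

\section{Restrictions of bounded variation}

For the remaining statements we simply drop the steepness condition from Definition~\ref{d:V}.
Theorem~\ref{t:main} then shows that for each $s>\frac12$, with probability one,
\begin{equation} \label{eq:var}
\cH^s(A)\leq\eps(s)^{-2s}\Var^{2s}(B|_A)\quad\textrm{for all }A\subset[0,1].
\end{equation}
The case $s=\beta/2$ is Corollary~\ref{c:end}\,(2).

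\begin{proof}[Proof of Theorem~\ref{t:BV}]
Fix a path for which \eqref{eq:var} holds for every rational $s>\frac12$. Let $\beta\geq1$ and $\Var^\beta(B|_A)<\infty$.
No increment of $B$ on $[0,1]$ exceeds $R$ in absolute value, so for every rational $s>\beta/2$ we have
$$\Var^{2s}(B|_A)\leq R^{2s-\beta}\Var^\beta(B|_A)<\infty.$$
By \eqref{eq:var}, $\cH^s(A)<\infty$ for all such $s$, and hence $\dim A\leq\beta/2$.
Finally, if $B|_A$ is increasing, then $\Var^1(B|_A)\leq R$ and the case $\beta=1$ applies.
\end{proof}

\end{document}
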